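# Equivariant configuration spaces by dilation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Rourke and Sanderson that equivariant configurations in a representation $V$ of a finite group $G$, with labels in a $G$-connected space $X$, model $\Omega^VS^V(X)$. The proof is an induction over polyhedral cones in $V$ and uses no manifold theory.

**AMS Classification** 55P91, 55P35; 55R80, 55R65

**Keywords** Equivariant configuration space, multiple loop space, scanning, quasifibration

The subject of this note is the equivariant form of the approximation theorem of May and Segal [11, 14]. For an arbitrary representation it is due to Rourke and Sanderson [13; theorem 1], who derive it from equivariant transversality and their compression theorem [12]. Hauschild [7] had treated representations with a trivial summand, and Caruso and Waner [2] the stable case. Guillou and May [4] survey these proofs and remark that all are manifold theoretic. More recently Juran [8] has obtained a version for all label spaces, by combining Hauschild's theorem with equivariant nonabelian Poincaré duality [5].

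The proof below needs only the Dold–Thom criteria and elementary facts about homotopy pullbacks. It does not assume the non-equivariant theorem. Its closest relatives are the arguments of McDuff [10] and Bödigheimer [1], which show that restricting configurations is a quasifibration and then work through a handle decomposition. The restriction lemma of section 2 adapts their lemma, whose method goes back to [3, 11]. Scanning and radial expansion come from McDuff and Segal [10, 15], and the whisker from [11, 13].

The new step, as far as we know, is to cut $V$ into cones. The regions which then occur are all star-shaped, so scalar multiplication does the work of every collar and is automatically equivariant. No handle decomposition, transversality, induction over orbit types or group completion is needed.

We fix a finite group $G$ acting orthogonally on a finite-dimensional real inner product space $V$.

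## 1 Notation and results

Our notation is that of [13]. Let $X$ be a $G$-space with a fixed basepoint $*$ whose inclusion is a $G$-cofibration. Call $X$ *$G$-connected* if the fixed set $X^H$ is path-connected for every subgroup $H$. Identify the one-point compactification $S^V$ with $D/\partial D$, where $D$ is the unit disc, and put $S^V(X)=S^V\wedge X$. For a based $G$-space $Y$, write $\Omega^VY$ for the space of based *equivariant* maps $S^V\to Y$.

A point of $C_V(X)$ is a finite invariant subset of $V$ labelled equivariantly in $X$, where points labelled $*$ are ignored. It has the quotient topology from the space of equivariant labelled tuples. Using disjoint round discs instead of points gives a space $C_V^\circ(X)$, and taking centres is a homotopy equivalence $C_V^\circ(X)\to C_V(X)$ (see [13; section 1] and [9; appendix]). The map $j_V\colon C_V(X)\to\Omega^VS^V(X)$ is defined through this equivalence. A configuration of discs determines the map which sends a point $y$ of the disc with centre $v$, radius $r$ and label $x$ to $[(y-v)/r,\,x]$, and sends everything else to the basepoint.

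**Theorem 1** *If $X$ is $G$-connected, then $j_V\colon C_V(X)\to\Omega^VS^V(X)$ is a weak homotopy equivalence.*

Recall that $p\colon E\to B$ is a *quasifibration* if each fibre includes into the corresponding homotopy fibre by a weak equivalence. Call $A\subset B$ *good* if $p^{-1}A\to A$ is a quasifibration. The Dold–Thom criteria ([3], [6; lemma 4K.3]) are as follows.

(a) If $A$ is the union of two relatively open good subsets with good intersection, then $A$ is good.

(b) If $B$ is an increasing union of good subsets and each compact set lies in one of them, then $B$ is good.

(c) Let $A_0\subset A$ be good. Let $d_t$ be a homotopy of $A$ with $d_0=\mathrm{id}$, $d_t(A_0)\subset A_0$ and $d_1(A)\subset A_0$. Suppose it is covered by a homotopy $\tilde d_t$ of $p^{-1}A$ with $\tilde d_0=\mathrm{id}$, and that $\tilde d_1\colon p^{-1}(b)\to p^{-1}(d_1b)$ is a weak equivalence for each $b\in A$. Then $A$ is good.

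We also use two standard facts. A commutative square is a homotopy pullback if its vertical maps are quasifibrations and it induces weak equivalences on all their fibres. A map of homotopy pullback squares is a weak equivalence at the initial corner if it is one at the other three.

**Remarks 1** Connectivity is used just once, in the restriction lemma, and only for subgroups which fix a non-zero vector. So theorem 1 holds whenever $X^H$ is path-connected for all $H$ with $V^H\ne0$.

**2** The group completion theorem [13; theorem 2] is deduced there from theorem 1 by Segal's method, so it too becomes independent of the compression theorem. We do not treat the extension to general $G$-manifolds in [13; theorem 5].

## 2 The restriction lemma

In outline the proof runs as follows. For a closed cone $Z\subset V$ we compare configurations near $Z$ with maps defined on $Z\cup\infty$. If $Z$ is a point the two agree, and if $Z$ is a non-zero convex cone containing no line then both are contractible. The restriction lemma lets us glue such cones together until we reach $Z=V$.

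Attach a whisker $[0,1]$, with trivial action, to $X$ by identifying $0$ with $*$, and take $1$ as the new basepoint. Collapsing the whisker is a based $G$-homotopy equivalence. Since $j_V$ is natural, and its source and target respect based $G$-homotopies, we may assume that $X$ has such a whisker. Let $w\colon X\to[0,1]$ be the whisker coordinate, extended by zero. For $\lambda\ge1$, let $x\mapsto\lambda x$ replace the coordinate of a whisker point by $\min(1,\lambda w(x))$ and fix the rest of $X$.

A *particle* is a pair $z=(v,x)\in V\times X$, with *position* $v$ and *label* $x$. Its *dilation* by $\lambda\geq 1$ is $\lambda z=(\lambda v,\lambda x)$. A *gauge* is a continuous function $\rho\colon V\to[0,\infty)$ with $\rho(tv)=t\rho(v)$ for $t\ge0$. It gives each particle a *height*
$$\mu(z)=\min\{1,\max(\rho(v),w(x))\},\qquad\text{so that}\qquad \mu(\lambda z)=\min\{1,\lambda\mu(z)\}.$$

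Let $F(\rho)$ be the set of finite sets of particles having distinct positions and heights less than $1$. It is based at $\emptyset$, and any subgroup preserving $\rho$ acts on it. In all formulae, particles of height $1$ are discarded.

A basic neighbourhood of $\{z_1,\dots,z_n\}\in F(\rho)$ is specified by a number $a<1$ and disjoint open sets $O_i\ni z_i$ on which $\mu<a$. It consists of the configurations which have exactly one particle in each $O_i$, called the *tracked* particles, and whose other particles all have height greater than $a$.

**Continuity rule** Let $\rho,\rho'$ be gauges with heights $\mu,\mu'$. Let $\phi_t$ be a continuous family of self-maps of $V\times X$ which keep distinct positions distinct and satisfy $\mu'(\phi_tz)\ge\mu(z)$. Then $\phi_t$ induces a continuous family of maps $F(\rho)\to F(\rho')$, because tracked particles move continuously and the others stay above height $a$. Suppose also that each particle has a neighbourhood which $\phi_t$ discards for all $t$ outside some compact set. Then, for the same reason, the family extends continuously to $t=\infty$ with value $\emptyset$.

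In particular dilation by $\lambda$ is a self-map of $F(\rho)$, homotopic to the identity through dilations. For $\rho\le\rho'$ the identity of $V\times X$ induces a *restriction* $F(\rho)\to F(\rho')$, which commutes with dilation.

**Restriction lemma** *Let $H$ be a subgroup of $G$ and let $\rho\le\rho'$ be $H$-invariant gauges. Then the restriction $p\colon F(\rho)^H\to F(\rho')^H$ is a quasifibration.*

**Proof** Write $B$ for the base. Let $\Phi=p^{-1}(\emptyset)$, the space of invariant configurations positioned in $\{\rho<1\le\rho'\}$. Each fibre $p^{-1}(b)$ is identified with $\Phi$ by $f\mapsto b\cup f$.

We first show that dilation by $2$ is a homotopy equivalence $p^{-1}(b)\to p^{-1}(2b)$. As a self-map of $\Phi$ it has the form $f\mapsto b'\cup 2f$, where $b'$ consists of the dilated particles of $b$ which survive in $F(\rho)$ but not in $F(\rho')$. The positions in $b'$ satisfy $1\le\rho'<2$ and those in $2f$ satisfy $\rho'\ge2$, so they never coincide. Choose one particle $(v,x)$ in each orbit of $b'$. Its label is fixed by the isotropy group $H_v$, so there is a path from $x$ to $*$ in $X^{H_v}$. Moving the labels along these paths and their translates deforms our map to $f\mapsto2f$, which is homotopic to the identity.

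Let $B_n\subset B$ consist of the configurations with at most $n$ particles, and $N_n\subset B$ of those with at most $n$ particles of $\rho'$-height $\le\frac12$. Then $B_n$ is closed, $N_n$ is open, both are preserved by dilation, and
$$2N_n\subset B_n\subset N_n .$$
Within $B_{n+1}-B_n$, every particle of a nearby configuration is tracked. Hence $(b,f)\mapsto b\cup f$ is a homeomorphism from $(B_{n+1}-B_n)\times\Phi$ onto $p^{-1}(B_{n+1}-B_n)$, and every subset of $B_{n+1}-B_n$ is good.

The point $B_0$ is good. Suppose $B_n$ is good. By (c), applied to dilation by $1+t$, both $N_n$ and $N_n\cap B_{n+1}$ are good. By (a), $B_{n+1}$ is good, as the union of $N_n\cap B_{n+1}$ and $B_{n+1}-B_n$. Thus every $N_n$ is good. These open sets increase and cover $B$, so (b) completes the proof. ∎

## 3 Scanning along cones

Choose a finite set $\Lambda$ of unit vectors which spans $V$ and is invariant under $G$ and under $-1$. A *simplex* is a subset $\sigma\subset\Lambda$, possibly empty, containing no antipodal pair. A *complex* is a non-empty set of simplices closed under taking subsets. Write $\bar\sigma$ for the complex of subsets of $\sigma$, and $\partial\sigma$ for the complex of proper subsets when $\sigma\neq\emptyset$.

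Each $v\in V$ determines two simplices
$$\sigma_0(v)=\{e\in\Lambda\mid\langle e,v\rangle>0\},\qquad \sigma_1(v)=\{e\in\Lambda\mid\langle e,v\rangle\ge1\}.$$
Each complex $K$ determines a gauge
$$\rho_K(v)=\min_{\sigma\in K}\ \max\big(\{0\}\cup\{\langle e,v\rangle\mid e\in\Lambda-\sigma\}\big),$$
and with it a closed cone and an open set
$$Z_K=\{\rho_K=0\}=\{v\mid\sigma_0(v)\in K\},\qquad U_K=\{\rho_K<1\}=\{v\mid\sigma_1(v)\in K\}.$$

Let $Y=F(|\cdot|)$, the $G$-space of configurations in the open unit ball. Let $Z_K^+=Z_K\cup\infty\subset S^V$, and put
$$F_K=F(\rho_K),\qquad M_K=\mathrm{Map}_*(Z_K^+,Y).$$

If $y\in Z_K$, then for some $\sigma\in K$ we have $\langle e,v\rangle\le\langle e,v-y\rangle$ for all $e\notin\sigma$ and all $v$. Hence $\rho_K(v)\le|v-y|$. The continuity rule therefore gives a *scanning map*
$$s\colon F_K\to M_K,\qquad s(c)(y)=\{(v-y,x)\mid(v,x)\in c\},\qquad s(c)(\infty)=\emptyset .$$
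It is equivariant for any subgroup preserving $K$, acting on $M_K$ by conjugation. It commutes with restriction to subcomplexes.

**Theorem 2** *Let $H$ be a subgroup of $G$ and $K$ an $H$-invariant complex. Then $s\colon F_K^H\to M_K^H$ is a weak homotopy equivalence.*

**Proof** We use induction on the number of simplices of $K$, for all $H$ at once. There are three cases.

*Case 1: $K=\bar\sigma$ and $Z_K=\{0\}$.* Here $M_K=Y$ and $s$ is the restriction $F(\rho_K)\to F(|\cdot|)$. The gauge $\rho_K$ is positive on the unit sphere, so $|v|\le\lambda\rho_K(v)$ for some constant $\lambda\ge1$. Dilation by $\lambda$ then defines an $H$-map $Y\to F_K$. Both composites are dilation by $\lambda$, so $s$ is an $H$-homotopy equivalence.

*Case 2: $K=\bar\sigma$ and $Z_K\ne\{0\}$.* We show that both spaces are contractible. The cone $Z_K$ is convex, being defined by $\langle e,v\rangle\le0$ for $e\notin\sigma$. The set $\Lambda-\sigma$ meets every antipodal pair and so spans $V$. Thus
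$$\|v\|=\sum_{e\in\Lambda-\sigma}|\langle e,v\rangle|$$
is a norm, and it is additive on $Z_K$. Summing the $H$-orbit of a non-zero vector of $Z_K$ therefore gives a non-zero $H$-fixed vector $u\in Z_K$.

Since $\|y+tu\|=\|y\|+t\|u\|$ for $y\in Z_K$, the maps $y\mapsto y+tu$, $0\le t\le\infty$, form a based $H$-contraction of $Z_K^+$. So $M_K^H$ is contractible.

Translation by $-tu$ does not decrease $\rho_K$. It eventually carries any bounded set out of $U_K$, because $\langle e,u\rangle<0$ for some $e\notin\sigma$. By the continuity rule these translations contract $F_K^H$.

*Case 3: $K$ has more than one maximal simplex.* Let $\sigma$ be one of them and let $J$ be its stabiliser in $H$. Let $L$ be $K$ with the $H$-orbit of $\sigma$ removed. The complexes $L$, $\bar\sigma$ and $\partial\sigma$ are all smaller than $K$. Scanning maps the first of the following squares of restrictions to the second.
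$$
\begin{array}{ccc}
F_K^H&\longrightarrow&F_{\bar\sigma}^J\\
\downarrow&&\downarrow\\
F_L^H&\longrightarrow&F_{\partial\sigma}^J
\end{array}
\qquad\qquad
\begin{array}{ccc}
M_K^H&\longrightarrow&M_{\bar\sigma}^J\\
\downarrow&&\downarrow\\
M_L^H&\longrightarrow&M_{\partial\sigma}^J
\end{array}
$$
By induction it is a weak equivalence at the three corners not involving $K$. So it suffices to show that both squares are homotopy pullbacks.

In the first square the vertical maps are quasifibrations, by the restriction lemma. Put
$$T=U_{\bar\sigma}-U_{\partial\sigma}=\{v\mid\sigma_1(v)=\sigma\}.$$
Then $U_K-U_L$ is the disjoint union of the sets $hT$ for $h\in H/J$. Each is open in the union, being its intersection with $hU_{\bar\sigma}$. Also $\rho_K=\rho_{\bar\sigma}$ on $T$, because no other simplex of $K$ contains $\sigma$. So keeping only the particles in $T$ is a homeomorphism from the $H$-invariant configurations in $U_K-U_L$ to the $J$-invariant configurations in $T$. Over every point of $F_L^H$, this is the induced map of vertical fibres. Hence the square is a homotopy pullback.

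The second square is a pullback. Indeed, the description by $\sigma_0$ shows that $Z_K^+$ is obtained from $Z_L^+$ by attaching $hZ_{\bar\sigma}^+$ along $hZ_{\partial\sigma}^+$ for each $h\in H/J$. The hyperplanes $e^\perp$ cut the unit sphere into cells permuted by $G$. Subdividing barycentrically and suspending gives a $G$-triangulation of $S^V$ in which all these spaces are subcomplexes. The vertical maps are therefore fibrations, and this square too is a homotopy pullback. ∎

## 4 Proof of theorem 1

Let $K$ consist of all simplices. Then $\rho_K=0$ and $Z_K=V$, so theorem 2 says that
$$s\colon F(0)^G\to\Omega^VY$$
is a weak equivalence. It remains to identify this map with $j_V$.

Call a configuration *separated* if its positions are at mutual distance at least $2$. For $c\in F(\rho)$, let $\delta(c)>0$ be the minimum of $1$ and the numbers
$$\max\{\tfrac12|v-v'|,\ \mu(z),\ \mu(z')\},$$
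where $z=(v,x)$ and $z'=(v',x')$ run over pairs of distinct particles of $c$. The function $\delta$ is continuous: a pair involving an untracked particle contributes more than $a$, and $a$ may be taken arbitrarily near $1$. Dilation by $1/\delta(c)$ either separates a pair or discards one of its members, and $\delta=1$ on separated configurations. So dilation by $\delta(c)^{-t}$, $0\le t\le 1$, is a strong deformation retraction of $F(\rho)$ onto its separated subspace $F(\rho)_{\rm sep}$. It is equivariant when $\rho$ is invariant.

A configuration in $Y_{\rm sep}$ has at most one particle. Thus there are continuous bijections
$$\alpha\colon C_V(X)\to F(0)^G,\qquad \beta\colon S^V(X)\to Y_{\rm sep},$$
where $\alpha$ is the identity on underlying sets and $\beta[v,x]=\{(-v,x)\}$ for $v\in D$. The formula $(v,x)\mapsto(\lambda v,\lambda x)$ defines dilation on their sources as well, and both maps commute with it.

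The maps $c\mapsto\alpha^{-1}(2c)$ and $c\mapsto\beta^{-1}(2c)$ are continuous. For on a basic neighbourhood with $a\ge\frac12$, dilation by $2$ discards all untracked particles, and the result depends continuously on the tracked ones. Since dilation by $2$ is homotopic to the identity, these maps are homotopy inverses to $\alpha$ and $\beta$. Hence $\alpha$ is a homotopy equivalence, and $\beta\colon S^V(X)\to Y$ is a based $G$-homotopy equivalence.

Define $k\colon F(0)^G_{\rm sep}\to C_V^\circ(X)$ by placing a unit disc, with the same label, about each particle of $2c$. It is continuous for the reason just given. Its composite with the centre map is $c\mapsto\alpha^{-1}(2c)$, so $k$ is a homotopy equivalence. Now consider the square
$$
\begin{array}{ccc}
F(0)^G_{\rm sep}&\xrightarrow{\ c\,\mapsto\, s(2c)\ }&\Omega^VY\\
{\scriptstyle k}\downarrow&&\uparrow{\scriptstyle\Omega^V\beta}\\
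C_V^\circ(X)&\xrightarrow{\quad j_V\quad}&\Omega^VS^V(X).
\end{array}
$$
It commutes: evaluated at $y$, both routes give $\{(v-y,x)\}$ if $2c$ has a particle $(v,x)$ with $|v-y|<1$, and give $\emptyset$ otherwise. The top map and the two vertical maps are weak equivalences, and therefore so is $j_V$. ∎
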